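\documentclass{elsart}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\req}[1]{(\ref{#1})}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\begin{frontmatter}
\title{Optimal selection by pairwise comparisons with a fixed budget}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how many noisy comparisons are needed to select, with error
probability $\delta$, the best of $N$ players when it wins each game with
probability at least $\pi>1/2$. For all $N$ and $\delta$ the answer is
$\kappa N+O(\log^2(N/\delta))$, where $2\kappa$ is the mean first passage time
of an explicit random walk. This holds whether the other games are fair or
decided by an adversary. A new method, the {\it swiss-fil}, attains the bound.
When the other games are fair, so does the {\it min-ent} rule of Laureti,
Mathiesen and Zhang, to leading order. The same $\kappa$ gives the cost of
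finding a nearly best player in the Bradley-Terry model, while under strong
stochastic transitivity alone this cost doubles as $\delta\to0$.
\end{abstract}
\end{frontmatter}

\section*{Introduction}
Search results, products and athletes are often judged two at a time. A single
verdict is unreliable and each new one has a price, so the organizer of a
selection needs to know the smallest budget that guarantees a given
reliability, and how to spend it.

Take $N\ge2$ players, and let $p_{i,j}$ be the probability that $i$ beats $j$.
A tournament with budget $T$ chooses at most $T$ games, adaptively and possibly
at random, and then names a winner $\hat b$. In the {\it test model} an unknown
player $b$ wins each of its games with probability $\pi\in(1/2,1)$, and all
other games are fair. In the {\it adversary model} $b$ wins each game with
probability at least $\pi$, given the past, and an adversary decides all other
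games. We call $n_c$ and $n_c^{\rm adv}$ the smallest budgets that guarantee
$\Pr(\hat b\ne b)\le\delta$ in the two models. Any class of matrices with
$p_{b,j}\ge\pi$ that contains the test model requires a budget between these two.

Laureti, Mathiesen and Zhang \cite{lmz} proposed the min-ent pairing rule and
found numerically that its cost in the test model is proportional to $N$.
The order of magnitude is well understood. A knockout with lengthening matches
needs $O(N\log(1/\delta))$ games \cite{frpu}, and the same order suffices for a
nearly best player in transitive models \cite{f1,f2}. Adler et al.\
\cite{adler} studied Swiss-type playoffs against an adversary, chiefly with
regard to the number of parallel rounds. Bounds for general matrices, tight up
to logarithmic factors, have appeared recently \cite{stv}. A sharp constant is
known when the players are totally ordered and {\it every} game goes to the
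better one with probability $\pi$: as $\delta\to0$ one needs on average
$(1+o(1))N\log(1/\delta)/[(2\pi-1)\log\frac{\pi}{1-\pi}]$ games \cite{zhu}.
That assumption excludes the test model.

To our knowledge, the optimal constant has not been found for the test model,
the adversary model or the Bradley-Terry (BT) model. We obtain it for all three
and for every $\delta\in(0,1)$. The main result is \req{main}, and its
companions are \req{blind}, \req{bt}, \req{sst} and \req{minent}. Logarithms
are natural, $C$ denotes constants that depend only on $\pi$, and ``with high
probability'' means with probability tending to one as $N\to\infty$. We begin
with a limit that no tournament can beat.

\section{Best selection via arbitrary tournaments}
If player $i$ has won $w_i$ of its $n_i$ games, its score is $S_i=2w_i-n_i$
and its {\it weight} is
\be\label{weight}
L_i=(2\pi)^{w_i}(2-2\pi)^{n_i-w_i}=\exp(-Dn_i+\theta S_i/2),
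\ee
where
$$
D=-\frac12\log[4\pi(1-\pi)],\qquad \theta=\log\frac{\pi}{1-\pi}.
$$
Let $Q$ be the law under which all games are fair. Then $L_i$ is the likelihood
ratio, with respect to $Q$, of the test model with $b=i$. One game changes
$\log L_i$ by at most $h=-\log(2-2\pi)$. A fair game preserves $L_i$ on
average, and multiplies $\sqrt{L_i}$ on average by
$\rho=(\sqrt{2\pi}+\sqrt{2-2\pi})/2<1$. Since each game has one winner and one
loser, after $t$ games
\be\label{cons}
\sum_i\log L_i=-2Dt,
\ee
whatever the outcomes.

Consider first a single weight $L(k)$, starting at $L(0)=1$, along an endless
sequence of games. These are won with probability $1/2$ under $Q$ and with
probability $\pi$ under $P$. Under $P$ the weight tends to infinity, so it has
a minimum $I\in(0,1]$. Choose $\ell\in(0,1]$ and $\omega\in[0,1]$ such that
$$
P(I<\ell)+\omega P(I=\ell)=\delta .
$$
Give the walk the stopping condition $L\le\ell$ with probability $\omega$, and
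the condition $L<\ell$ otherwise. Let $\tau$ be the first time $k\ge0$ at which
its condition holds. This is Wald's one-sided sequential test \cite{wald}. Our
constant is
\be\label{kappa}
\kappa=\kappa(\delta)=\frac12\,\E_Q\tau .
\ee

It is finite, because Markov's inequality for $\sqrt{L(k)}$ gives
$Q(\tau>k)\le\rho^k/\sqrt\ell$. A change of measure gives
$\E_QL(\tau)=P(\tau<\infty)=\delta$. Since
$e^{-h}\ell\le L(\tau)\le\ell$, we have $\ell\ge\delta$. Wald's identity reads
$2D\kappa=-\E_Q\log L(\tau)$. Applying Jensen's inequality and Hoeffding's lemma
to $\log L(\tau)$, which ranges over an interval of length $h$, we get
\be\label{kbounds}
\frac{\log(1/\delta)}{2D}\le\kappa\le\frac{\log(1/\delta)+h^2/8}{2D}.
\ee
The simulations of \cite{lmz} use $\delta=0.4$. There \req{kbounds} gives
$22.44\le\kappa\le22.60$ for $\pi=0.6$, and $91.17\le\kappa\le91.31$ for
$\pi=0.55$.

We need an optimality property of $\tau$, which follows from a standard optimal
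stopping argument \cite{crs}. Let $U(x)=\inf_\sigma\E_Q[\sigma+xL(\sigma)]$,
the infimum being over randomized stopping times of finite mean. This function
is concave and nondecreasing. Conditioning on the first step gives
\be\label{bell}
U(x)=\min\left\{x,\;1+\frac{U(2\pi x)+U((2-2\pi)x)}{2}\right\}.
\ee
Clearly $U(x)\ge\min(x,1)$. Stopping as soon as $xL\le1$ shows that
\be\label{ulog}
U(x)\le1+(\log x+h)/D\qquad(x\ge1).
\ee
As $U(x)/x$ is nonincreasing, the set where $U(x)=x$ is therefore an interval
$[0,A]$, where $1\le A<\infty$ depends only on $\pi$. The second entry of
\req{bell} equals $U(x)$ for $x>A$, and by continuity for $x=A$.

Put $\lambda=A/\ell$. Then $\lambda L\ge A$ before time $\tau$ and
$\lambda L\le A$ at time $\tau$. Hence $k+U(\lambda L(k))$, stopped at $\tau$,
is a $Q$-martingale with final value $\tau+\lambda L(\tau)$. By \req{ulog} it
is dominated by a multiple of $1+\tau$, so
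\be\label{opt}
U(\lambda)=2\kappa+\lambda\delta .
\ee
In particular $2\kappa(\delta)$ is the minimum of $\E_Q\sigma$ subject to
$\E_QL(\sigma)\le\delta$. Since stopping times can be mixed, $\kappa(\delta)$ is
convex, and hence continuous, on $(0,1)$.

Now take any tournament with budget $T$ and error at most $\delta$ in the test
model. By adding idle games we may assume that it plays exactly $T$. Averaging
its error over the $N$ choices of $b$ gives
$\E_Q\sum_{i\ne\hat b}L_i\le N\delta$. Also
$\E_QL_{\hat b}\le\E_Q\sum_iL_i=N$. By \req{bell}, each $n_i+U(\lambda L_i)$ is
a $Q$-submartingale, however the pairs are chosen. We use $U(x)\le x$ for the
losers and concavity for the winner:
$$
NU(\lambda)\le2T+\E_Q\sum_iU(\lambda L_i)\le2T+\lambda N\delta+U(\lambda N).
$$
With \req{opt} this reads $T\ge\kappa N-U(\lambda N)/2$. Since
$\lambda\le A/\delta$, the bound \req{ulog} yields
\be\label{lower}
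n_c\ge\kappa N-C\log(N/\delta).
\ee
The next two sections give methods that reach this limit.

\section{The swiss-fil method}
The plan is to run the test of Section 1 on all players at once, so that each
game advances two tests. As in the Swiss system, we pair players with equal
records. One of them moves up and the other moves down, so the number of
players with each record does not depend on who wins. This way of neutralizing
an adversary is familiar from playoff design \cite{adler} and from liar games
\cite{spencer}. Combined with \req{cons}, it turns the {\it mean} duration of
one test into a {\it sure} bound on the whole tournament.

Draw a uniformly random seeding of the players and a uniform $\xi\in[0,1)$.
The last $\lfloor\omega N+\xi\rfloor$ seeds receive the stopping condition
$L\le\ell$, and the others receive $L<\ell$. Each player thus receives the
first one with probability $\omega$. A player is {\it alive} if its condition
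does not hold, and is eliminated as soon as it does. The method has two stages.
\begin{enumerate}
\item While two alive players have the same stopping condition and the same
numbers of wins and losses, let two such players play.
\item Then, while at least two players are alive, let any two of them play.
\end{enumerate}
The survivor is the winner. If there is none, the choice is arbitrary.
Table \ref{table1} illustrates the first stage.

\begin{table}
\begin{center}
\begin{tabular}{||c|c|c|c|c||}
\hline\hline
round & no loss & one loss & two losses & eliminated so far\\
\hline
start & 8 & & & 0\\
1 & 4 & 4 & & 0\\
2 & 2 & 4 & & 2\\
3 & 1 & 3 & 2 & 2\\
\hline\hline
\end{tabular}
\end{center}
\caption{Alive players in the first rounds of the swiss-fil, for $N=8$,
$\pi=0.6$ and $\ell=0.7$. The entries do not depend on the outcomes.}
\label{table1}
\end{table}

\subsection{Testing the swiss-fil against an adversary}
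The games of $b$ can be coupled with a $P$-walk, independent of the seeding and
of $\xi$, so that $b$ wins whenever the walk goes up. Hence $b$ is eliminated
with probability at most $P(\tau<\infty)=\delta$, and otherwise it is the
winner. It remains to count the games.

Let $V_i$ be the mean number of fair games that player $i$ would need, from its
present weight, to meet its stopping condition. By Wald's identity
\be\label{v}
\log^+(L_i/\ell)\le DV_i\le\log^+(L_i/\ell)+h .
\ee
The number of players with the first condition is within one of $\omega N$, so
initially $\sum_iV_i\le2\kappa N+h/D$. For an alive player, $V_i$ exceeds by
one the average of its values after a win and after a loss. Every game of the
first stage therefore lowers $\sum_iV_i$ by exactly $2$.

Suppose that the first stage ends with $M$ players alive and $\sum_iV_i=v$. It
has then used at most $\kappa N+h/(2D)-v/2$ games. By \req{v}, the sum of
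$\log(L_i/\ell)$ over these $M$ players is at most $Dv$. This sum falls by $2D$
in each further game and never goes below $-Mh$. The second stage thus uses at
most $v/2+Mh/(2D)$ games, and the total is at most
$$
\kappa N+(M+1)h/(2D).
$$

To bound $M$, note that each game of the first stage preserves the identity
\be\label{root}
\sum_i\sqrt{L_i}\,\rho^{-n_i}=N .
\ee
An alive player has $L_i\ge\ell\ge\delta$, so in that stage
$n_i\le K=\log(N/\sqrt\delta)/\log(1/\rho)$. There are at most $(K+1)(K+2)$
combinations of a stopping condition and a record of at most $K$ games. When
the stage ends, each is held by at most one alive player. So
$M\le\min\{N,(K+1)(K+2)\}$. Together with \req{lower}, this proves that
{\it for all $N\ge2$ and all $\delta\in(0,1)$}
\be\label{main}
\kappa N-C\log\frac N\delta\;\le\;n_c\;\le\;n_c^{\rm adv}\;\le\;
\kappa N+C\min\left\{N,\log^2\frac N\delta\right\}.
\ee
For adaptive tournaments the test model is thus least favorable up to these
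corrections: an adversary can add only $O(\log^2(N/\delta))$ games to the
necessary budget.

\subsection{Finding the best player when $\pi$ is unknown}
The ran-fil method of \cite{lmz} has the merit of using no information on the
model. The following variant of the swiss-fil shares it, since it depends only
on $N$ and $T$. Assume that $\eta=(1/N+N/T)^{1/3}$ is small, and put
$$
M=\lceil\eta N\rceil,\qquad
n=\left\lfloor\frac{T}{N/2+4M+4}\right\rfloor=\frac{2T}{N}\,(1-O(\eta)).
$$
If $N$ is odd, one player goes directly to the final. The others play $n$
rounds. In each round we sort them by score and pair the first with the second,
the third with the fourth, and so on. The $M$ highest scores then enter the
final. This is a knockout as in \cite{frpu}, whose matches at level $j$ are
decided by the majority of $jn$ games, with ties broken arbitrarily. Level $j$
has at most $(M+1)2^{1-j}$ matches. The final thus costs at most $4(M+1)n$
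games, and the budget is respected.

A game between $u$ and $v$ raises $\sum_iS_i^2$ by at most $2+2|S_u-S_v|$.
After $k$ rounds the score differences of the next pairs add up to at most the
range of the scores, which is at most $2k$. After $n$ rounds, therefore,
$\sum_iS_i^2\le nN+2n^2$. It follows that $b$ can miss the final only if
$$
S_b\le s=\sqrt{(nN+2n^2)/M}=O(\eta n).
$$
In the adversary model $1/L_b$ is a supermartingale. By \req{weight} and
Markov's inequality, the last event has probability at most
$e^{-nD+\theta s/2}$. For the same reason $b$ loses a match at level $j$ with
probability at most $e^{-jnD}$. Summing, we find that {\it for every $\pi$, as
$N\to\infty$ and $T/N\to\infty$ at any relative rate,}
\be\label{blind}
\Pr(\hat b\ne b)\le\exp\left[-\frac{2DT}{N}\,(1-O(\eta))\right].
\ee
By \req{kbounds} and \req{lower}, the error $\delta$ of any tournament satisfies
$(N/(2D)-C)\log(1/\delta)\le T+C\log N$. So the exponent $2DT/N$ cannot be
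improved, even by an organizer who knows $\pi$.

\subsection{Finding a good player in the BT model}
We now allow other players to be arbitrarily close to the best one. Call $i$
{\it acceptable} if $p_{b,i}<\pi$, with $p_{b,b}=1/2$, and ask for an
acceptable winner with probability at least $1-\delta$. This is the problem of
\cite{f1,f2} with tolerance $\pi-1/2$, except that we count the boundary case
$p_{b,i}=\pi$ as a failure. From here on $\pi$ and $\delta$ are fixed.

The players have an unknown order $\succ$, headed by $b$, with $p_{i,j}\ge1/2$
for $i\succ j$. Strong stochastic transitivity (SST) and the stochastic
triangle inequality (STI) require respectively, for $i\succ j\succ k$,
$$
p_{i,k}\ge\max(p_{i,j},p_{j,k}),\qquad p_{i,k}\le p_{i,j}+p_{j,k}-1/2 .
$$
The BT model $p_{i,j}=q_i/(q_i+q_j)$ satisfies both. Let
$n_c^{\rm BT}\le n_c^{\rm STI}\le n_c^{\rm SST}$ be the smallest budgets that
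suffice for all BT matrices, for all matrices with both properties, and for all
SST matrices. The test model is a BT model in which only $b$ is acceptable, so
\req{lower} applies to all three.

Put $\gamma=(\log N)^{-2}$. We shall use the following {\it ladder}, taken from
\cite{f2}, on sets of $M\le N$ players. One player starts as champion. Each of
the others in turn plays $\lceil4\gamma^{-2}\log N\rceil$ games against the
champion, and replaces it on winning a fraction above $(1+\gamma)/2$. The cost
is $O(M\log^5N)$. By Hoeffding's inequality, with probability at least $1-2/N$
all these fractions are within $\gamma/2$ of their means. In that case
champions only improve. The best player $f$ of the set either becomes champion
for good, or meets a champion whom it beats with probability at most
$1/2+\gamma$. By SST the last champion $z$ satisfies
\be\label{ladder}
p_{f,z}\le1/2+\gamma .
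\ee

Now run the first stage of the swiss-fil for $n=\lfloor\frac14\log_2N\rfloor$
rounds, as follows. In each round, group the alive players by stopping
condition and by their whole sequence of results. If a group is odd, send a
random member directly to the final. Pair the rest of each group uniformly at
random. These rounds cost at most $\kappa N+h/(2D)$ games, as before. The final
is a ladder among the players sent directly, those alive after $n$ rounds, and
a random sample of $\lceil N^{3/4}\rceil$ of the original players. The first
kind number at most $2N^{1/4}$, and the second at most $N\rho^n/\sqrt\delta$ by
\req{root}. The final therefore costs $o(N)$.

Let $G=\{i:p_{b,i}<\pi-\gamma\}$. We distinguish two cases, as is done in
\cite{hks} for ordinary bandits. If $|G|>\sqrt N$, the sample meets $G$ with
high probability. Suppose instead that $|G|\le\sqrt N$. Group sizes are halved
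and rounded down in each round, so they remain at least of order $N^{3/4}$.
Given the previous rounds, $b$ thus wins each game with probability at least
$\pi-\gamma-O(N^{-1/4})$. The coupling with a $P$-walk fails with probability
$O(n\gamma+nN^{-1/4})=o(1)$, so $b$ reaches the final with probability at least
$1-\delta-o(1)$.

In both cases, with probability at least $1-\delta-o(1)$, some finalist is in
$G$. By SST so is the best finalist $f$. Then STI and \req{ladder} give
$p_{b,z}\le p_{b,f}+\gamma<\pi$. To remove the $o(1)$, we run the method with a
slightly smaller $\delta$ and use the continuity of $\kappa$. Hence {\it for
every $\delta\in(0,1)$}
\be\label{bt}
\lim_{N\to\infty}\frac{n_c^{\rm BT}}{N}
=\lim_{N\to\infty}\frac{n_c^{\rm STI}}{N}=\kappa(\delta).
\ee

\subsection{Dropping the triangle inequality}
SST alone gives the same order of magnitude \cite{f2}, but we now show that the
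constant changes. Choose $b$ uniformly, and put every other player in a set $B$
independently with probability $1/2$. Let $b$ beat the members of $B$ with
probability $\pi$, and let all other games be fair. With $b$ first and $B$ last
in the order, SST holds. (Ties can be removed by adding an arbitrarily small
constant to every $p_{i,j}$ with $i\succ j$.) The tournament fails exactly when
$\hat b\in B$.

Let $L_{i,j}$ be the factor of $L_i$ that comes from games against $j$. The
likelihood ratio of this model with respect to $Q$ is $\prod_{j\in B}L_{b,j}$.
Write $z=\hat b$ and average over $b$ and $B$. A tournament with $T$ games and
error at most $\delta$ must satisfy
$$
\delta\ge\frac1{2N}\,\E_Q\sum_{i\ne z}L_{i,z}\prod_{j\ne i,z}\frac{1+L_{i,j}}2
\ge\frac1{2N}\,\E_Q\sum_{i\ne z}L_{i,z}\prod_{j\ne i,z}\sqrt{L_{i,j}} .
$$
Add up the logarithms of the $N-1$ terms of the last sum. The games of $z$
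contribute $-Dn_z-\theta S_z/2$, and every other game contributes $-D$. The
total is $-DT-\theta S_z/2$. Moreover
$\E_QS_z\le(\E_Q\sum_iS_i^2)^{1/2}=\sqrt{2T}$. Jensen's inequality gives
\be\label{sstlow}
\delta\ge\frac{N-1}{2N}\exp\left(-\frac{DT+\theta\sqrt{T/2}}{N-1}\right).
\ee

For an upper bound we test everybody against one strong opponent, as in
\cite{f2,zhu}. Let $z$ be the ladder winner in a random sample of
$\lceil\sqrt N\rceil$ players, and let $f$ be the best player of the sample.
With high probability \req{ladder} holds and at most $N^{3/4}$ players precede
$f$. Call the players who do not precede $f$ ordinary. By SST they have
$p_{j,z}\le1/2+\gamma$. Each $j\ne z$ now receives weight one and an
independent stopping condition, drawn as in Section 1. It plays $z$ until it is
eliminated or has played $n=\lceil3\log N/\log(1/\rho)\rceil$ games. The winner
is chosen by a ladder among the survivors, or is $z$ if nobody survives.

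An ordinary player lasts longest when $p_{j,z}=1/2+\gamma$. Even then, each
sequence of $n$ results is at most $(1+2\gamma)^n=1+o(1)$ times as likely as
under $Q$. Its mean number of games is thus at most $2\kappa+o(1)$, and it
survives with probability $O(\rho^n)=O(N^{-3})$. Given $z$, the durations are
independent and bounded by $n$. So with high probability no ordinary player
survives and, by Chebyshev's inequality, the whole tournament uses at most
$2\kappa N+o(N)$ games. We abort it if it exceeds this budget.

On these events all survivors precede $z$. If $z$ is acceptable, so are they,
by SST. If it is not, then $p_{b,z}\ge\pi$, so $b$ survives with probability at
least $1-\delta$, and \req{ladder} makes the winner acceptable. Using
\req{sstlow} and the continuity of $\kappa$, we obtain
\be\label{sst}
\frac{1}{D}\log\frac1{2\delta}\le\liminf_{N\to\infty}\frac{n_c^{\rm SST}}N
\le\limsup_{N\to\infty}\frac{n_c^{\rm SST}}N\le2\kappa(\delta).
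\ee
By \req{kbounds} the two ends differ by at most $(\log2+h^2/8)/D$, for every
$\delta$. Thus {\it as $\delta\to0$, giving up the triangle inequality doubles
the number of games per player.}

\section{The min-ent method}
Let us return to the test model. With a uniform prior, the posterior
probability that $k$ is the best player is $\psi_k=L_k/\sum_iL_i$. Put
$\alpha=1+(2\pi-1)^2$. The pairing rule of \cite{lmz} selects the pair $(u,v)$
that minimizes
\be\label{F}
F(u,v)=-\frac{\sum_kc_k\psi_k\log(c_k\psi_k)}{\sum_kc_k\psi_k},
\ee
where $c_u=c_v=\alpha$ and $c_k=1$ otherwise. (The posterior printed in
\cite{lmz} lacks the factor $2^{n_k}$ of \req{weight}, which we have restored.)
We apply the rule from the first game on, with no preliminary games. Among
players of equal weight we prefer the one who comes first in a random seeding,
drawn once. After $T=\lfloor cN\rfloor$ games, with $c$ fixed, we name the
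player of largest weight, instead of counting points as in \cite{lmz}.

We first identify the pairs that this rule selects. Let $F^*$ be the minimum of
\req{F}. The quantity $[F(u,v)-F^*]\sum_kc_k\psi_k$ is nonnegative, and it
vanishes exactly at the minimizing pairs. Up to a term independent of the pair
it equals $g(\psi_u)+g(\psi_v)$, where
$$
g(x)=x\left[(\alpha-1)\left(\log\frac1x-F^*\right)-\alpha\log\alpha\right].
$$
The ratio $g(x)/x$ is strictly decreasing. So if $g(x)<0$, then $g(x)<g(y)$
for all $0<y<x$.

Let $x_1\ge x_2$ be the two largest posteriors. Now $F^*$ is a weighted average
of the numbers $-\log(c_k\psi_k)\ge-\log(\alpha\psi_k)$, in which the leader
has a share of at most $\alpha x_1$. Therefore $F^*\ge-\log(\alpha x_1)$ and
$F^*\ge-\log(\alpha x_2)-\alpha x_1\log(x_1/x_2)$. This gives
\be\label{g}
\frac{g(x_1)}{x_1}\le-\log\alpha,\qquad
\frac{g(x_2)}{x_2}\le-\log\alpha+\alpha(\alpha-1)x_1\log\frac{x_1}{x_2}.
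\ee
By the first inequality, {\it a player of largest weight takes part in every
game.} Suppose next that no weight exceeds $\sqrt N$. By \req{cons}, the
geometric mean of the $N-1$ weights other than the leader's is then at least a
positive constant depending on $c$ and $\pi$. So $x_1=O(N^{-1/2})$ and
$x_1/x_2=O(\sqrt N)$, and \req{g} gives $g(x_2)<0$ for large $N$. Hence {\it
whenever no weight exceeds $\sqrt N$, min-ent pairs the two largest weights.}

\subsection{Optimality in the test model}
Fix $\delta$ and $c>\kappa(\delta)$. For the analysis only, assign stopping
conditions from the seeding as in Section 2, and define $V_i$ as before. Nobody
is eliminated now, and a player counts as alive whenever its present weight
does not meet its condition. In the order by weight and then by seed, alive
players come before all others. With probability $1-\delta$ the $P$-walk that
supplies the results of $b$ never meets the condition of $b$. Call this event
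$\mathcal A$.

Call a game {\it regular} if both players are alive and neither is $b$, and let
$R$ be the number of regular games. A regular game is fair, so it lowers
$\sum_{i\ne b}V_i$ by $2$ in conditional mean. The deviations from this mean
form a martingale with bounded increments, so their sum is $o(N)$ with high
probability. By \req{v}, any other game changes the sum by at most $4h/D$.
Since the sum is nonnegative,
$$
0\le2\kappa N-2R+(4h/D)(T-R)+o(N).
$$
As $c>\kappa$, there is a constant $\beta>0$ such that with high probability
$T-R\ge2\beta N$.

On $\mathcal A$, a game that is not regular involves either $b$ or a player
$i\ne b$ with $L_i>\sqrt N$. Indeed, if it involves neither, then no weight
exceeds $\sqrt N$, since a leader always plays. Its two players are then the
first two in the order. They precede $b$, so they are alive.

Games of the second kind are rare. A player $i\ne b$ wins each game with
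probability at most $1/2$, so each of its games lowers $\sqrt{L_i}$ in
conditional mean by at least $(1-\rho)\sqrt{L_i}$. As $\sqrt{L_i}$ starts at one
and stays positive, $i$ plays on average at most $N^{-1/4}/(1-\rho)$ games
while $L_i>\sqrt N$. The total over $i$ has mean $O(N^{3/4})$.

With probability at least $1-\delta-o(1)$, therefore, $b$ plays at least
$\beta N$ games, and by the strong law of large numbers $L_b$ is exponentially
large in $N$. Every other weight is a supermartingale starting at one, so with
probability at least $1-1/N$ none of them ends above $N^2$. We conclude that
{\it min-ent with $\lfloor cN\rfloor$ games satisfies}
\be\label{minent}
\limsup_{N\to\infty}\Pr(\hat b\ne b)\le\delta
\qquad\mbox{whenever } c>\kappa(\delta).
\ee
By \req{lower}, no tournament achieves error $\delta$ for large $N$ with
$c<\kappa(\delta)$. The pairing rule uses neither $c$ nor $\delta$, so it is
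asymptotically optimal for all linear budgets at once. For comparison, always
tossing the likeliest coin is known to be optimal when coins are independent
and are tossed one at a time \cite{ck}.

\section*{Conclusions}
We have replaced the scaling $n_c\propto N$ by the law
$n_c=\kappa N+O(\log^2(N/\delta))$, with $\kappa$ given by \req{kappa} and
\req{kbounds}. The lower bound holds for every adaptive tournament, and the
swiss-fil meets it even when all games without the best player are rigged.
The min-ent rule reaches the same constant in the test model, which justifies
its use as a benchmark there. The optimal error exponent can be reached without
knowing $\pi$. For a nearly best player the constant is again $\kappa$ in the
BT model, and it is asymptotically twice as large, for small $\delta$, under
SST alone. We have not determined the true size of the correction in
\req{main}, nor the exact constant in \req{sst} at fixed $\delta$.

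\end{document}
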